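# Petri Net Reachability Graphs: A Short Proof of First-Order Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darondeau, Demri, Meyer and Morvan showed that first-order model checking on unlabelled reachability graphs of Petri nets is undecidable, even for a fixed sentence with two variables. Their proof rests on the undecidability of equality of reachability sets. We prove the theorem directly from the halting problem for two-counter machines, with one net and one inequality. The sentence says that every marking has a predecessor with a loop. The same construction handles several weaker languages and the reachability predicates.

## 1. Introduction

*Undecidable problems for Petri nets.* Rabin showed that inclusion of reachability sets is undecidable [1], and Hack extended this to equality [6]. Their argument starts from Hilbert's tenth problem and uses nets that weakly compute polynomials. Jančar found a more direct reduction from counter machines [7, 8]; see also the survey [5]. He compares two nearly identical nets in which a wrong zero test lets one net imitate the other. A further subnet weakly computes a code of the firing sequence, so that the correct run can be recognised from its last marking.

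Darondeau, Demri, Meyer and Morvan [4] carried undecidability over to first-order logic on the bare reachability graph. They join two arbitrary nets in a third, whose graph satisfies a fixed two-variable sentence exactly when the two reachability sets agree [4, Theorem 3.3].

*Motivation.* The simplest complete proof of this theorem that we know of is thus Jančar's reduction followed by that of [4], and most of its difficulty lies in the first half. We want a proof that does not pass through the equality problem.

*Contributions.* We show that it is undecidable whether the reachability graph of a Petri net satisfies

$$\varphi \;=\; \forall u\,\exists v\;(v\to u\ \wedge\ v\to v).$$

The only result used without proof is the undecidability of halting for two-counter machines. There is no Diophantine representation, no code of the history, and no second net to imitate the first. Their place is taken by an invariant $k\le n^2$ on token counts, in which equality certifies a correct run. We also obtain the following.

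- The undecidability results of [4] for positive, forward, undirected and modal formulae hold for the same net. The theorem of Rabin and Hack becomes a corollary.
- Undecidability holds with $\xrightarrow{*}$ alone or $\xrightarrow{+}$ alone, for a fixed two-variable sentence. This remains true for nets with effectively semilinear reachability sets, a case left open in [4].

*Origin of the ideas.* Testing for zero by two counted transfers is due to Czerwiński, Lasota, Lazić, Leroux and Mazowiecki [2]. The version with an invariant relating $n$ and $n^2$ is the *quadratic pair* technique of Czerwiński and Orlikowski [3]. They count down from a supplied pair $(B,B^2)$ to obtain complexity lower bounds. Our gadget is theirs, counting up from $(0,0)$. Recognising the correct run by the maximal value of a weakly computed quantity goes back to Jančar [7]. Forgetting the origin of a dead marking, and then looking backwards for a loop, comes from [4].

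What we add is the observation that the upward gadget needs no initialisation, and that iterating it in the start state produces the whole region $k\le n^2$. One backward step then tells whether a marking lies on the boundary of this region.

*Plan of the paper.* Section 2 fixes notation. Section 3.1 contains the entire proof of the main theorem, and Section 3.2 treats the weaker languages. Section 4 deals with reachability predicates.

## 2. Preliminaries

### 2.1. Petri nets

A *marking* over a finite set $P$ of places is an element of $\mathbb N^P$, written as a formal sum of places. A *Petri net* $N$ consists of $P$, an initial marking, and finitely many *transitions* $\alpha\triangleright\beta$ with $\alpha,\beta\in\mathbb N^P$. Such a transition gives a step $\alpha+\gamma\to\beta+\gamma$ for every $\gamma\in\mathbb N^P$.

We write $\mathrm{Reach}(N)$ for the set of markings reachable from the initial one. The *reachability graph* is $G(N)=(\mathrm{Reach}(N),\to)$. A marking $M$ is *looped* if $M\to M$, and *dead* if it has no successor.

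### 2.2. Logical languages

For a binary predicate $R$, let $\mathrm{FO}(R)$ be first-order logic with $R$ as its only predicate and without equality. We take for $R$ the relation $\to$, its transitive closure $\xrightarrow{+}$, or its reflexive transitive closure $\xrightarrow{*}$. Quantifiers range over $\mathrm{Reach}(N)$.

The modalities $\Diamond$ and $\Diamond^{-1}$ mean "at some successor" and "at some predecessor" in $G(N)$. A modal formula is *valid* in $G(N)$ if it holds at every vertex.

### 2.3. Two-counter machines

A *two-counter machine* $A$ has finitely many states, including a start state $s$ and a halting state $h$, and finitely many instructions $(p,\mathit{op},q)$. Such an instruction leads from state $p$ to state $q$ and performs one of the following operations, where $i\in\{1,2\}$:

- $\mathrm{inc}_i$ adds one to counter $i$;
- $\mathrm{dec}_i$ subtracts one from counter $i$, which must be positive;
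- $\mathrm{zero}_i$ requires counter $i$ to be zero.

No instruction leaves $h$. The machine *reaches* $(q,a)$, where $a\in\mathbb N^2$, if some run leads there from $(s,\mathbf 0)$. It *halts* if it reaches some $(h,a)$.

**Theorem 2.1** (Minsky [9]). *It is undecidable whether a given two-counter machine halts.*

We always assume that $A$ contains the instructions

$$(s,\mathrm{zero}_1,s),\qquad (s,\mathrm{inc}_1,s),\qquad (s,\mathrm{inc}_2,s). \tag{1}$$

To arrange this, add a new start state with these three loops, and connect it to the old one by a path performing $\mathrm{zero}_1$ and then $\mathrm{zero}_2$. Halting is unaffected.

## 3. First-Order Properties of Unlabelled Reachability Graphs

### 3.1. A direct proof of undecidability for FO(→)

The net simulates $A$ with counters of capacity $n$, and keeps a score $k$. A zero test raises the capacity by one. It raises the score by at most $2n+1$, and by that much only if the test is correct. Hence $k\le n^2$, with equality only after a correct run. The sentence will ask whether the score of each halting marking can be beaten in the start state.

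*Construction.* The *core net* $C$ has five *counter places* $x_1,x_2,y_1,y_2,z$. Its *control places* are the states of $A$ and two places $t',t''$ for each zero-test instruction $t$. The initial marking is $s$. There is a transition $s+z\triangleright s$, called the *leak*, and the instructions are translated as follows.

$$
\begin{array}{lll}
(p,\mathrm{inc}_i,q): & p+y_i\ \triangleright\ q+x_i\\[3pt]
(p,\mathrm{dec}_i,q): & p+x_i\ \triangleright\ q+y_i\\[3pt]
t=(p,\mathrm{zero}_i,q): & p\ \triangleright\ t'\\
& t'+y_i\ \triangleright\ t'+x_i+z & \text{(fill)}\\
& t'\ \triangleright\ t''\\
& t''+x_i\ \triangleright\ t''+y_i+z & \text{(drain)}\\
& t''\ \triangleright\ q+y_1+y_2+z
\end{array}
$$

The control places always hold one token in total. We speak of a *$c$-marking* when this token is on $c$. For $n,k\in\mathbb N$ and $a\in\{0,\dots,n\}^2$, put

$$\langle c,a,n,k\rangle \;=\; c+a_1x_1+(n-a_1)y_1+a_2x_2+(n-a_2)y_2+kz .$$

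**Lemma 3.1.** *The following hold in $C$, for every state $q$ of $A$.*

(a) *Every reachable $q$-marking has the form $\langle q,a,n,k\rangle$ with $k\le n^2$.*

(b) *Every marking $\langle s,a,n,k\rangle$ with $k\le n^2$ is reachable.*

(c) *$A$ reaches $(q,a)$ if and only if $\langle q,a,n,n^2\rangle$ is reachable for some $n$.*

*Proof.* Consider a *pass* through the transitions of $(p,\mathrm{zero}_i,q)$ that starts at $\langle p,a,n,k\rangle$, fills $f$ times and drains $g$ times. Then

$$f\le n-a_i\qquad\text{and}\qquad g\le a_i+f\le n .$$

The pass ends at $\langle q,a',n+1,k+f+g+1\rangle$, where $a'$ is $a$ with $a_i$ replaced by $a_i+f-g$. So $k$ grows by at most $2n+1=(n+1)^2-n^2$. Equality means $f=g=n$, and we then call the pass *exact*. An exact pass is possible if and only if $a_i=0$, and it has $a'=a$.

A firing sequence from $s=\langle s,\mathbf 0,0,0\rangle$ to a $q$-marking splits into increments, decrements, passes and leaks. The difference $n^2-k$ starts at $0$. Increments, decrements and exact passes preserve it, while leaks and all other passes increase it. This proves (a). If the difference ends at $0$, then only moves of the first three kinds occurred, and each is a legal step of $A$. This proves the "if" part of (c).

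For (b), use the instructions (1). After $n$ exact passes through $(s,\mathrm{zero}_1,s)$ the marking is $\langle s,\mathbf 0,n,n^2\rangle$. Increment the counters to $a$, and leak $n^2-k$ times.

Finally, suppose that $A$ reaches $(q,a)$ in $m$ steps. Go to $\langle s,\mathbf 0,m,m^2\rangle$ by (b), and follow the run using exact passes. No increment is blocked, since the counter concerned is below $m$ and the capacity is at least $m$. We arrive at some $\langle q,a,n,n^2\rangle$. ∎

The net $N$ is obtained from $C$ by adding a control place $d$ and the transitions

$$h\triangleright d,\qquad s+z\triangleright d,\qquad c\triangleright c\quad\text{for each control place } c\notin\{h,d\}.$$

The $d$-markings are dead, so the other reachable markings of $N$ are exactly those of $C$. A reachable marking is looped if and only if its control token is on neither $h$ nor $d$.

**Lemma 3.2.** *$G(N)\models\forall u\,\exists v\,(v\to u\wedge v\to v)$ if and only if $A$ does not halt.*

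*Proof.* A looped marking is its own looped predecessor. A reachable $h$-marking is not initial, and is not entered from an $h$- or $d$-marking, so it also has a looped predecessor.

By Lemma 3.1(a), each remaining vertex has the form $\langle d,a,n,k\rangle$. It has just two possible predecessors:

$$\langle h,a,n,k\rangle\ \longrightarrow\ \langle d,a,n,k\rangle\ \longleftarrow\ \langle s,a,n,k+1\rangle .$$

Only the right one is looped. By (a) and (b), it is reachable if and only if $k<n^2$. So the sentence fails if and only if some $\langle h,a,n,k\rangle$ with $k\ge n^2$ is reachable. By (a) and (c), this happens if and only if $A$ halts. ∎

Since $N$ is computable from $A$, Theorem 2.1 gives the main result.

**Theorem 3.3.** *Model checking $\mathrm{FO}(\to)$ on reachability graphs of Petri nets is undecidable, already for the fixed two-variable sentence $\varphi$.* ∎

### 3.2. Robustness of the construction

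We turn to the weaker languages studied in [4]. A formula is *positive* if every atom lies under an even number of negations. It is *undirected* if it uses only the predicate $\lambda(u,v)=(u\to v\vee v\to u)$. It is *forward* if, for each atom $u\to v$ with distinct variables, $u$ is quantified before $v$.

**Proposition 3.4.** *Model checking is undecidable for a fixed positive sentence, for a fixed undirected sentence, and for a fixed forward sentence. Validity is undecidable for a fixed modal formula.*

*Proof.* In each case we give a condition equivalent to $\varphi$ on the graph $G(N)$ above.

*Positive.* Take $\varphi$ itself.

*Undirected.* Take $\forall u\,\exists v\,(\lambda(v,u)\wedge\lambda(v,v))$, which follows from $\varphi$. Conversely, $\varphi$ can fail only at a $d$-marking, and all neighbours of such a marking are predecessors.

*Forward.* Take $\forall w\,\exists v\,\forall u\,\bigl(w\to u\Rightarrow(v\to u\wedge v\to v)\bigr)$. This implies $\varphi$, because every vertex has a predecessor. Conversely, assume $\varphi$. If $w$ is looped or dead, choose $v=w$. Otherwise $w$ is an $h$-marking, and we choose a looped predecessor of its unique successor.

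*Modal.* The formula $\Diamond\Diamond\top$ holds exactly at the looped vertices. So $\Diamond^{-1}\Diamond\Diamond\top$ is valid if and only if $\varphi$ holds. ∎

We also recover the theorem on which the proof in [4] was based.

**Corollary 3.5** (Rabin, Hack). *Inclusion and equality of reachability sets are undecidable.*

*Proof.* Let $N^-$ be $N$ without $h\triangleright d$, so that $\mathrm{Reach}(N^-)\subseteq\mathrm{Reach}(N)$. The converse inclusion says that every $d$-marking in $G(N)$ has an $s$-marking as a predecessor. This is equivalent to $G(N)\models\varphi$. ∎

## 4. Languages with Reachability Predicates

### 4.1. Strict and non-strict reachability

Write $u<v$, and say that $v$ is *above* $u$, if $u\xrightarrow{*}v$ and not $v\xrightarrow{*}u$. Replacing $\xrightarrow{*}$ by $\xrightarrow{+}$ defines the same relation: both versions are false when $u=v$, and the two predicates agree on distinct markings. It therefore suffices to give one sentence about $<$. Put $\mathit{max}(u)=\neg\exists v\,(u<v)$ and

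$$\psi\;=\;\forall u\,\Bigl(\mathit{max}(u)\Rightarrow\exists v\,\bigl(v<u\ \wedge\ \forall u\,(v<u\Rightarrow \mathit{max}(u))\bigr)\Bigr).$$

**Proposition 4.1.** *Model checking $\mathrm{FO}(\xrightarrow{*})$ and model checking $\mathrm{FO}(\xrightarrow{+})$ are undecidable, already for the two-variable sentence $\psi$.*

*Proof.* We may assume that $h$ is entered only by an increment, by appending a new halting state. We then add the instruction $(q,\mathrm{zero}_1,q)$ at every state $q\ne h$. Neither change affects halting.

Let $N_1$ be the core net $C$ with a new control place $e$ and the transitions $s+z\triangleright e$ and $e\triangleright h$. By Lemma 3.1, its reachable markings are those of $C$ together with all $\langle e,a,n,k\rangle$ and $\langle h,a,n,k\rangle$ with $k<n^2$.

The $h$-markings are dead, hence maximal. The only marking above $\langle e,a,n,k\rangle$ is $\langle h,a,n,k\rangle$. Call all other reachable markings *running*. From a running marking one can complete a pass, either the current one or a pass through $(q,\mathrm{zero}_1,q)$. This leads to a running marking with more tokens on $x_1$ and $y_1$ together. No transition lowers this number, so the new marking is above the old one. Hence every running marking has a non-maximal marking above it.

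Thus $\psi$ says that whenever $\langle h,a,n,k\rangle$ is reachable, so is $\langle e,a,n,k\rangle$, that is, $k<n^2$. By Lemma 3.1, this holds if and only if $A$ does not halt. ∎

### 4.2. Semilinear reachability sets

A set of markings is *semilinear* if it is a finite union of translates of finitely generated submonoids of $\mathbb N^P$. As in [4, Section 4.2], we add a subnet that produces arbitrary counter values, and recover the old graph by relativisation. The new point is that $<$ alone suffices for this.

**Proposition 4.2.** *For each of $\mathrm{FO}(\xrightarrow{*})$ and $\mathrm{FO}(\xrightarrow{+})$, model checking a fixed two-variable sentence is undecidable, even for nets given with a semilinear description of their reachability set.*

*Proof.* Extend $N_1$ to a net $N_2$ with new control places $r,r',b$ and initial marking $r$. Add the transitions

$$r\triangleright r',\qquad r'\triangleright s,\qquad r\triangleright b,\qquad b\triangleright b+x,\qquad b+x\triangleright b,\qquad b\triangleright c,$$

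for all counter places $x$ and all control places $c$ of $N_1$. The reachable markings are $r$, $r'$, and all $b+\gamma$ and $c+\gamma$, where $\gamma$ is an arbitrary marking of the counter places. This is an explicit semilinear set.

Define

$$\mathit{low}(v)=\neg\exists u\,\bigl(u<v\wedge\exists v\,(v<u)\bigr),\qquad \mathit{old}(u)=\forall v\,\bigl(\mathit{low}(v)\Rightarrow v<u\bigr).$$

The $b$-markings are mutually reachable, so $\mathit{low}$ holds at $r$, at $r'$ and at every $b$-marking. It fails elsewhere, because $r<b+\gamma<c+\gamma$.

The markings above $r'$ are exactly those of $\mathrm{Reach}(N_1)$, and they are also above $r$ and every $b$-marking. So $\mathit{old}$ defines $\mathrm{Reach}(N_1)$. No new transition is enabled on this set, so the two nets induce the same relation $<$ on it. Therefore $N_1$ satisfies $\psi$ if and only if $N_2$ satisfies $\psi$ with its quantifiers relativised to $\mathit{old}$. The relativised sentence still uses only $u$ and $v$. ∎

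## 5. Concluding Remarks

All the results above come from the core net and Lemma 3.1. The table relates them to [4].

| Undecidable problem | Here | In [4] |
|---|---|---|
| $\mathrm{FO}(\to)$, fixed two-variable sentence | Theorem 3.3 | Theorem 3.3 |
| Undirected, modal, positive, forward | Proposition 3.4 | Propositions 3.6–3.9 |
| Equality of reachability sets | Corollary 3.5 | quoted from [1, 6] |
| $\mathrm{FO}(\xrightarrow{+})$ and $\mathrm{FO}(\xrightarrow{*})$ | Proposition 4.1 | Corollary 4.2, Proposition 4.3 |
| The same, with semilinear reachability sets | Proposition 4.2 | open; proved for $\mathrm{FO}(\to,\xrightarrow{*})$ |

The prefix $\forall\exists$ of $\varphi$ cannot be shortened, since existential sentences of $\mathrm{FO}(\to)$, and hence universal ones, are decidable [4]. We have not revisited the decidability results of [4], nor its results on the graph of all markings. Our reductions fix the sentence and vary the net. A natural continuation is the question raised in [4] whether a single net can have an undecidable $\mathrm{FO}(\to)$ theory.
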